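\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Incidence maps, Brauer relations and parities of ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konstantinou showed that five classical isogenies between Jacobians come from pseudo Brauer relations, and deduced local formulae for the parities of the corresponding Selmer ranks. We prove both results by one short argument. Each isogeny is induced by the incidence matrix of a family of subsets of the generic fibre of a cover. The product of this matrix with its transpose controls the isogeny, the relation and the regulator constant at once. The proof needs no equations for Richelot's correspondence, no monodromy tuples, no equivariant Riemann--Hurwitz formula and no character calculations, and it establishes the trigonal construction along the way.
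\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{One argument for five isogenies and their rank parities}
Let a finite group $G$ act on a curve $X$ over a number field $K$, and let $\Theta=\sum_iH_i-\sum_jH_j'$ be a formal combination of subgroups of $G$. Kani and Rosen \cite{KR} showed that if $\bigoplus_i\CC[G/H_i]\cong\bigoplus_j\CC[G/H_j']$, then there is an isogeny
\[\prod_i\Jac_{X/H_i}\longrightarrow\prod_j\Jac_{X/H_j'}.\]
By work of Dokchitser, Green, Konstantinou and Morgan \cite{DGKM}, it is enough for the two representations to agree on those irreducibles which occur in the Tate module of $\Jac_X$. In that case $\Theta$ is called a \emph{pseudo Brauer relation}, and the isogeny is called \emph{pseudo Brauer verifiable} (Definition \ref{def:pseudo}). Our purpose is to give a simple proof of the following theorem of Konstantinou \cite[Theorem 1.1]{Kon}.

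\begin{theorem}[Theorems \ref{thm:twist}, \ref{thm:richelot}, \ref{thm:prym}, \ref{thm:elliptic}, \ref{thm:split}]\label{thm:main}
For each of the following pairs there is a pseudo Brauer verifiable isogeny $A\to A'$ over $K$.
\begin{enumerate}
\item $A=\Res_{K(\sqrt d)/K}\Jac_Y$ and $A'=\Jac_Y\times\Jac_{Y^d}$, for a hyperelliptic curve $Y$ with quadratic twist $Y^d$.
\item $A=\Jac_Z$ and $A'=\Jac_{Z'}$, for C2D4 curves $Z,Z'$ of genus $2$ whose Jacobians are related by a polarised $(2,2)$-isogeny.
\item $A=\Jac_{\tilde Z}$ and $A'=\Jac_Z\times\Prym(\tilde Z/Z)$, for a suitable, possibly trivial, quadratic twist $\tilde Z\to Z$ of any given unramified double cover of a trigonal curve $Z$.
\item $A=E$ and $A'=E'$, for elliptic curves related by an isogeny of prime degree $p$.
\item $A=\Jac_Y$ and $A'=E\times E'$, for a cover $\phi:Y\to E$ of prime degree $p$ from a genus $2$ curve to an elliptic curve. Here $E'$ is the elliptic curve $\ker\phi_*$.
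\end{enumerate}
\end{theorem}

In (5), the cover is assumed in \cite{Kon} to be generic. We do not need this assumption.

\begin{remark}\label{rem:table}
The groups and relations are those of \cite[\S\S3--7]{Kon}. The table lists them together with the finite configurations from which we obtain them. The terms in square brackets give quotient curves with zero Jacobian, and may be kept or omitted.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
Case&$G$&Points&Blocks&$\Theta$\\ \hline
(1)&$C_2\times C_2$&vertices of a rectangle&sides&$\{e\}-C_2^a-C_2^b+[2G-C_2^c]$\\ \hline
(2)&$D_8$&vertices of a square&sides&$C_2^a-C_2^b+[(C_2^2)^b-(C_2^2)^a]$\\ \hline
(3)&$S_4$&edges of a tetrahedron&opposite pairs, stars&$C_2^2-D_8-S_3+[S_4]$\\ \hline
(4)&$C_p\rtimes C_m$&$p$ points&the whole set&$C_m-G$\\ \hline
(5)&$S_p\times C_2$&a $2\times p$ array&rows, skew pairs&$S_{p-1}-S_p-(S_{p-2}\times C_2)$\\ \hline
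\end{tabular}
\end{center}
\end{remark}

The same argument also proves the companion result \cite[Theorem 1.4]{Kon}. As in \cite{Kon}, this is an application of the general local formula of \cite{DGKM}, recalled as Theorem \ref{thm:DGKM} below.

\begin{theorem}[Theorems \ref{thm:twist}, \ref{thm:richelot}, \ref{thm:prym}, \ref{thm:elliptic}, \ref{thm:split}]\label{thm:parity}
Let $A$ be as in Theorem \ref{thm:main}, and put $p=2$ in cases \textup{(1)--(3)}. With $\Theta$ as in Remark \ref{rem:table} and $X$ the curve which carries it,
\begin{equation}\label{eq:parity}
\rk_pA\equiv\sum_{v\textup{ place of }K}\ord_p\Lambda_\Theta(X/K_v)\pmod 2.
\end{equation}
\end{theorem}

\subsection{Incidence maps and isogenies}
In \cite{Kon}, the relation is found first and the isogeny is deduced from it. Cases (1) and (4) are quick. Case (2) uses explicit equations for Richelot's correspondence, and case (3) quotes the trigonal construction. Case (5) uses Kuhn's ramification data, the resulting monodromy tuple, the equivariant Riemann--Hurwitz formula and a count of double cosets. Theorem \ref{thm:parity} is then obtained case by case, by decomposing the Selmer group and computing the regulator constants of its constituents.

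We argue in the opposite direction. View the curve belonging to $A$ as a cover of a base curve, with generic fibre $S$. A Galois-stable family $T$ of subsets of $S$, the \emph{blocks}, is the generic fibre of a second cover. Sending a point to the sum of the blocks through it defines a homomorphism $f$ between the two Jacobians. Counting the blocks through two points shows that $f^\vee f=p$, and $f$ turns out to be an isogeny. Since $f$ is given by a matrix over the group ring, it respects any decomposition of the Tate module into irreducibles, and this gives the relation. Since $f$ multiplies pairings by $p$, the regulator constant is $p^{\rk_pA}$. We never have to find out which irreducibles occur, and an upper bound for the Galois group is all we need.

Apart from basic facts about curves and Jacobians, the proof of Theorem \ref{thm:main} quotes two classical results. Torelli's theorem is used to recognise the curve $Z'$ in (2), and the principal polarisation on a Prym variety is used in (3). No result of \cite{Kon} is used.

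\subsection{Earlier work}
The individual constructions below are known. Homomorphisms of Jacobians attached to maps of permutation modules appear in Chen \cite{Chen} and de Smit--Edixhoven \cite{dSE}. Lemma \ref{lem:functor} is the version of Konstantinou--Morgan \cite[Theorem 4.14]{KM}, and $G$-closures are taken from the same paper. Theorem \ref{thm:criterion}(1) is the easy converse to the construction of isogenies in \cite[\S4]{DGKM}. Regulator constants are due to T.~and V.~Dokchitser \cite{DD}; for their computation from a map and its transpose, see Bartel--de Smit \cite{BdS}.

The square in \S\ref{sec:richelot} is the bigonal construction \cite{Don}, whose connection with Richelot's isogeny is explained by Donagi--Livn\'e \cite{DL}. The tetrahedron in \S\ref{sec:prym} is Recillas' trigonal construction \cite{Rec}. It has a Galois-theoretic treatment in \cite{RR}, and the twist needed over $K$ appears in Bruin--Sert\"oz \cite{BS}.

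The closest work to \S\ref{sec:split} is that of Gallese \cite{Gal}, who has already removed the genericity assumption from Theorem \ref{thm:main}(5). He realises $E'$ inside $\mathrm{Sym}^2Y$, a construction he credits to Zannier, and we use the same curve. His proof passes through a classification of the possible monodromy groups of $\phi$, which we replace by an injectivity argument.

What we add is the reduction of all five cases, for both theorems, to a single criterion which is checked by counting incidences.

\subsection{Outline}
Section \ref{sec:background} recalls the definitions and proves the criterion, Theorem \ref{thm:criterion}. Each later section applies it to one of the five isogenies.

\subsection{Notation and conventions}
Curves and maps are defined over the number field $K$ unless stated otherwise. As in \cite{DGKM,Kon}, curves are smooth and proper but may be disconnected. The curves given in the hypotheses of Theorem \ref{thm:main} are geometrically connected. Over $\bar K$, the Jacobian of a curve is the product of the Jacobians of its components. Duals $f^\vee$ are taken with respect to the canonical principal polarisations, so that pull-back and push-forward are dual to each other.

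We write $\cX_p(A)$ for the dual $p^\infty$-Selmer group of $A$ tensored with $\Q_p$, and $\rk_pA$ for its dimension. We fix a prime $\ell$ and an embedding $\Q_\ell\subset\CC$. The dihedral group $D_8$ has order $8$.

\section{Background and a criterion}\label{sec:background}

\subsection{Pseudo Brauer relations and regulator constants}
Let $G$ be a finite group of automorphisms of a curve $X$, and let $\Theta=\sum_iH_i-\sum_jH_j'$.

\begin{definition}[\cite{DGKM,Kon}]\label{def:pseudo}
We call $\Theta$ a \emph{pseudo Brauer relation for $G$ and $X$} if each irreducible constituent $\rho$ of $V_\ell(\Jac_X)\otimes\CC$ has the same multiplicity in $\bigoplus_i\CC[G/H_i]$ as in $\bigoplus_j\CC[G/H_j']$. By Frobenius reciprocity, this means that
\begin{equation}\label{eq:pseudo}
\sum_i\dim\rho^{H_i}=\sum_j\dim\rho^{H_j'}.
\end{equation}
Such a relation \emph{verifies} an isogeny $\prod_i\Jac_{Y_i}\to\prod_j\Jac_{Y_j'}$ if $X/H_i\cong Y_i$ and $X/H_j'\cong Y_j'$ for all $i,j$. An isogeny verified by some relation is \emph{pseudo Brauer verifiable}.
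\end{definition}

The rest of this subsection is needed only for Theorem \ref{thm:parity}. The $G$-representation $U=\cX_p(\Jac_X)$ is self-dual \cite[Theorem 1.2]{KM}, so it has a non-degenerate $G$-invariant pairing $\langle\,,\rangle$. Its \emph{regulator constant} for a pseudo Brauer relation $\Theta$ is
\[\cC_\Theta(U)=\frac{\prod_i\det\bigl(\tfrac1{|H_i|}\langle\,,\rangle\bigm|U^{H_i}\bigr)}{\prod_j\det\bigl(\tfrac1{|H_j'|}\langle\,,\rangle\bigm|U^{H_j'}\bigr)}\in\Q_p^\times/\Q_p^{\times2}.\]
It does not depend on the pairing \cite[\S3]{DGKM}. We write $\Lambda_\Theta(X/K_v)$ for the local invariant of \cite[Definition 5.16]{DGKM}, reproduced in \cite[\S2.2]{Kon}. It is built from the Tamagawa numbers, periods, differentials and deficiency of the quotient curves, and its exact form plays no part here.

\begin{theorem}[{\cite[Theorem 5.1]{DGKM}}]\label{thm:DGKM}
If $\Theta$ is a pseudo Brauer relation for $G$ and $X$, and the $G$-representation $\Omega^1(\Jac_X)$ is self-dual, then for every prime $p$
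\[\ord_p\cC_\Theta\bigl(\cX_p(\Jac_X)\bigr)\equiv\sum_{v\textup{ place of }K}\ord_p\Lambda_\Theta(X/K_v)\pmod2.\]
\end{theorem}

In \cite{Kon}, the left side is written as the total multiplicity of the constituents whose regulator constant has odd valuation. The two forms agree because $\cC_\Theta$ is multiplicative. The self-duality hypothesis is automatic for $C_2\times C_2$, $D_8$, $S_4$ and $S_p\times C_2$, in which every element is conjugate to its inverse. So we only have to check it in case (4).

\subsection{Covers and $G$-sets}
Let $B$ be a geometrically connected curve, and let $\Gamma$ be the absolute Galois group of $K(B)$. Taking the geometric generic fibre identifies covers of $B$ with finite $\Gamma$-sets.

Let a cover have generic fibre $S$, and let $G$ be \emph{any} group of permutations of $S$ which contains the image of $\Gamma$. The \emph{$G$-closure} is the cover $X\to B$ with generic fibre $G$, on which $\Gamma$ acts by left multiplication. The rule $g\cdot x=xg^{-1}$ gives a generically free action of $G$ on $X$ with quotient $B$. If $\Gamma$ maps onto $G$, then $X$ is the usual Galois closure.

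For a finite $G$-set $T$, put
\[X_T=(X\times T)/G,\qquad J_T=\Jac_{X_T},\]
and write $[x,t]$ for the image of $(x,t)\in X(\bar K)\times T$. The map $(x,t)\mapsto xt$ identifies $(G\times T)/G$ with $T$, so $X_T$ is the cover with generic fibre $T$. In particular, $X_S$ is the cover we started with. If $T=\coprod_jG/H_j'$, then $X_T=\coprod_jX/H_j'$.

\begin{lemma}\label{lem:functor}
Let $S,T$ be any finite $G$-sets, and let $\Phi:\Z[S]\to\Z[T]$ be a $G$-map with matrix $(\Phi_{ts})$. The map on divisors
\begin{equation}\label{eq:rule}
[x,s]\longmapsto\sum_{t\in T}\Phi_{ts}\,[x,t]
\end{equation}
induces a $K$-homomorphism $J(\Phi):J_S\to J_T$. The assignment $\Phi\mapsto J(\Phi)$ respects sums and composites, and $J(\Phi^\top)=J(\Phi)^\vee$.
\end{lemma}

\begin{proof}
The rule \eqref{eq:rule} is well defined and respects sums and composites. So we may assume that $\Phi$ is the indicator matrix of a $G$-orbit $R\subset S\times T$. Let $\alpha:X_R\to X_S$ and $\beta:X_R\to X_T$ be the projections. Then $\alpha^*[x,s]=\sum_{r\mapsto s}[x,r]$. Indeed, the ramification index of $\alpha$ at $[x,r]$ is the index of stabilisers $[G_{(x,s)}:G_{(x,r)}]$, and this is the number of times that $[x,r]$ occurs in the sum. Hence \eqref{eq:rule} is $\beta_*\alpha^*$. Likewise $\Phi^\top$ gives $\alpha_*\beta^*$, which is its dual.
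\end{proof}

Call $\Phi$ \emph{negligible} if $\Phi(s)$ depends only on the image of $s$ in some quotient $G$-set $R$ of $S$ with $J_R=0$. Then $J(\Phi)$ factors through $J_R$, so it vanishes.

The following standard observation is the only ramification calculation that we need.

\begin{lemma}\label{lem:sign}
Let $S$ be the generic fibre of a tower $Y\xrightarrow{\pi}Y'\to\PP^1$ with $\deg\pi=2$. The double cover of $\PP^1$ defined by the sign of the action of $\Gamma$ on $S$ is branched at $b\in\PP^1(\bar K)$ if and only if an odd number of branch points of $\pi$ lie above $b$.
\end{lemma}

\begin{proof}
Consider the cycles on $S$ of a generator of inertia at $b$. A point of $Y'$ above $b$ with ramification index $e$ contributes one $2e$-cycle if it is a branch point of $\pi$, and two $e$-cycles otherwise.
\end{proof}

\subsection{From an isogeny to a relation}
We keep $G$ and $X$ as above.

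\begin{theorem}\label{thm:criterion}
Let $S=\coprod_iG/H_i$, $T=\coprod_jG/H_j'$ and $\Theta=\sum_iH_i-\sum_jH_j'$. Suppose that $\Phi:\Z[S]\to\Z[T]$ is a $G$-map for which $f=J(\Phi)$ is an isogeny.
\begin{enumerate}
\item $\Theta$ is a pseudo Brauer relation for $G$ and $X$, and it verifies $f:J_S\to J_T$.
\item If $f^\vee f=p$ and $\Omega^1(\Jac_X)$ is self-dual, then \eqref{eq:parity} holds for $A=J_S$.
\end{enumerate}
Both statements persist if multiples of subgroups $H$ with $\Jac_{X/H}=0$ are added to $\Theta$.
\end{theorem}

\begin{proof}
Let $F$ be either of the covariant additive functors $V_\ell(-)\otimes\CC$ and $\cX_p(-)^*$, and put $U=F(\Jac_X)$. For a representation $\rho$, write
\[\rho(S)=(\rho\otimes\Z[S])^G\cong\bigoplus_i\rho^{H_i}.\]
We have $F(\Jac_{X\times S})=U\otimes\Z[S]$. The quotient map $q:X\times S\to X_S$ satisfies $q_*q^*=|G|$ and $q^*q_*=\sum_{g\in G}g$, so $q_*$ identifies $U(S)$ with $F(J_S)$. The same holds for $T$. By \eqref{eq:rule}, the bijection $F(f)$ then becomes
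\[1\otimes\Phi:U(S)\longrightarrow U(T).\]

(1) Take the first functor, and write $U$ as a direct sum of irreducibles $\rho$. The bijection $1\otimes\Phi$ is the direct sum of the maps $\rho(S)\to\rho(T)$, so each of these is bijective. This proves \eqref{eq:pseudo}.

(2) Take the second functor, so that $U\cong\cX_p(\Jac_X)$ by self-duality. Give $U\otimes\Z[S]$ the orthogonal sum of copies of $\frac1{|G|}\langle\,,\rangle$. On $U(S)\cong\bigoplus_iU^{H_i}$ this restricts to $\bigoplus_i\frac1{|H_i|}\langle\,,\rangle$. Do the same for $T$. The adjoint of $1\otimes\Phi$ is $1\otimes\Phi^\top$, which acts on $U(T)$ as $F(f^\vee)$. Hence the bijection $U(S)\to U(T)$ multiplies the pairing by $p$. Computing determinants in a basis of $U(S)$ and its image gives
\[\cC_\Theta(U)=p^{-\dim U(S)}=p^{-\rk_pJ_S}.\]
Now apply Theorem \ref{thm:DGKM}.

For the last claim, add copies of $G/H$ to $S$ or $T$ and extend $\Phi$ by zero. This does not change $f$.
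\end{proof}

\begin{notation}
In each remaining section, $S$ is the generic fibre of a cover, $X$ is its $G$-closure, and $T$ is a $G$-stable family of subsets of $S$, called blocks. The \emph{incidence map} and its transpose are
\[I(s)=\sum_{t\ni s}t,\qquad I^\top(t)=\sum_{s\in t}s,\]
and we put $f=J(I)$. The entries of $I^\top I$ count the blocks through two points, and those of $II^\top$ count the points on two blocks. Finally, $\Theta$ is the relevant entry of the table in Remark \ref{rem:table}.
\end{notation}

\section{Quadratic twists of hyperelliptic curves}\label{sec:twist}

Let $Y$ be a hyperelliptic curve with involution $\iota$, and let $L=K(\sqrt d)$ be a quadratic extension with Galois group $\langle\sigma\rangle$. Let $X$ be $Y_L$, regarded as a curve over $K$. Comparing Picard functors gives $\Jac_X=\Res_{L/K}\Jac_{Y_L}$.

The curve $X$ is a Galois cover of $B=Y/\iota$ with group $G=\langle\iota,\sigma\rangle$, so we may take $S=G$. Its quotients by $C_2^a=\langle\sigma\rangle$, $C_2^b=\langle\iota\sigma\rangle$ and $C_2^c=\langle\iota\rangle$ are $Y$, $Y^d$ and $B_L$. The blocks are the cosets of $C_2^a$ and of $C_2^b$, so that $X_T=Y\sqcup Y^d$.

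\begin{theorem}\label{thm:twist}
The relation $\Theta$ verifies an isogeny $A=\Res_{L/K}\Jac_{Y_L}\to\Jac_Y\times\Jac_{Y^d}$, and \eqref{eq:parity} holds with $p=2$.
\end{theorem}

\begin{proof}
We have $I^\top I=(1+\sigma)+(1+\iota\sigma)=2+\sigma(1+\iota)$. The last term is negligible, as $X/\iota=B_L$ has zero Jacobian. So $f^\vee f=2$. Since $\dim J_S=\dim J_T$, the map $f$ is an isogeny, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Richelot isogenies}\label{sec:richelot}

Let $Z,Z'$ be curves of genus $2$, and let $\psi:\Jac_Z\to\Jac_{Z'}$ be a polarised $(2,2)$-isogeny, so that $\psi^\vee\psi=2$. Suppose that $Z$ is a \emph{C2D4 curve}, which means that Galois acts on its six Weierstrass points through a $2$-group. Let $\iota$ be its hyperelliptic involution.

The non-zero points of $\Jac_Z[2]$ are the classes $[w-w']$ of the fifteen pairs of Weierstrass points. Two different classes are orthogonal for the Weil pairing exactly when the pairs are disjoint. As $\ker\psi$ is isotropic of order $4$, it corresponds to a Galois-stable partition into three pairs $\{w_i,w_i'\}$. A $2$-group permuting three pairs fixes one of them, say the third. On $Z/\iota=\PP^1$, the first two pairs then span a pencil defined over $K$. In other words, they are fibres of a $K$-rational map $h:\PP^1\to\PP^1$ of degree $2$.

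Let $S$ be the generic fibre of $Z\to\PP^1\xrightarrow{h}\PP^1$. View it as the vertices of a square with half-turn $\iota$. Since $\Gamma$ commutes with $\iota$, it acts through the symmetry group $G=D_8$. The blocks are the four sides, and we put $W=X_T$. The stabilisers of a vertex, a side, a diagonal and a pair of opposite sides are $C_2^a$, $C_2^b$, $(C_2^2)^a$ and $(C_2^2)^b$.

\begin{theorem}\label{thm:richelot}
We have $W\cong Z'$. The relation $\Theta$ verifies the isogeny $A=\Jac_Z\to\Jac_{Z'}$, and \eqref{eq:parity} holds with $p=2$.
\end{theorem}

\begin{proof}
The curve of diagonals is $Z/\iota$, which has zero Jacobian. A symmetry swaps the two pairs of opposite sides exactly when it is odd on the vertices. By Lemma \ref{lem:sign}, the curve of these pairs is a double cover of $\PP^1$ branched at most at $h(w_3)$ and $h(w_3')$. So it too has zero Jacobian.

Now $I^\top I-2$ sends a vertex to the sum of its two neighbours, which depends only on the diagonal through that vertex. Likewise, $II^\top-2$ sends a side to the sum of the two adjacent sides, and so takes equal values on opposite sides. Both maps are negligible. Hence $f^\vee f=2$ and $ff^\vee=2$, and $f$ is an isogeny of degree $4$.

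Next we find its kernel. Since $I(s+\iota s)$ is the sum of all four sides, the rule \eqref{eq:rule} gives
\[f(z)+f(\iota z)=\sum_{t\in T}[x,t]\qquad\text{for }z=[x,s],\]
as an equality of \emph{divisors}. The right side depends only on the image of $z$ in the base. For $i=1,2$ we obtain $2f(w_i)=2f(w_i')$, and therefore $f(w_i)=f(w_i')$. Thus $\ker\psi\subseteq\ker f$, and both groups have order $4$. It follows that $f=u\psi$ for a $K$-isomorphism $u:\Jac_{Z'}\to\Jac_W$. From $f^\vee f=\psi^\vee\psi$ we get $u^\vee u=1$, so $u$ respects the polarisations.

Suppose that $W_{\bar K}$ were disconnected. The geometric monodromy group would be transitive on vertices but not on sides, so it would be the group $C_2\times C_2$ of a rectangle. Then $Z_{\bar K}\to\PP^1$ would be Galois, and $W_{\bar K}$ would consist of two quotients of $Z_{\bar K}$ by involutions, each of genus at most $1$. So $\Jac_W$ would be geometrically a polarised product of two elliptic curves. This is impossible, because the theta divisor of $\Jac_{Z'}$ is geometrically irreducible.

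Thus $W$ is geometrically connected of genus $2$. By Torelli's theorem \cite[Corollary 12.2]{Mil}, such a curve is determined over $K$ by its polarised Jacobian. Hence $W\cong Z'$, and Theorem \ref{thm:criterion} gives the result.
\end{proof}

\begin{remark}
The image of $\Gamma$ can be smaller than $D_8$. For $y^2=x(x^2-a)(x^2-b)$ with $h=x^2$ and $\sqrt{-1}\in K$, it is cyclic of order $4$. The curve $X$ is then disconnected, which makes no difference to the proof.
\end{remark}

\section{Pryms of trigonal curves}\label{sec:prym}

Let $Z\to\PP^1$ have degree $3$, and let $\pi:\tilde Z\to Z$ be an unramified double cover with involution $\iota$. Its Prym variety $P$ is the identity component of $\ker\pi_*$. The canonical polarisation of $\Jac_{\tilde Z}$ restricts to twice a principal polarisation on $P$ \cite[\S3]{Mum}.

View the generic fibre $S$ of $\tilde Z\to\PP^1$ as the six edges of a tetrahedron, with $\iota$ exchanging opposite edges. The group $\Gamma$ acts through the centraliser of $\iota$, which has order $48$ and hence equals $S_4\times\langle\iota\rangle$. Here $S_4$ acts on the edges by even permutations, while $\iota$ is odd.

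By Lemma \ref{lem:sign}, the sign of the action of $\Gamma$ defines an unramified double cover of $\PP^1$. It is therefore the character of $K(\sqrt d)/K$ for some $d\in K^\times$. Twisting $\pi$ by $d$ multiplies the action of $\gamma\in\Gamma$ by $\iota$ exactly when $\gamma$ is odd. We replace $\pi$ by this twist, so that $\Gamma$ acts through $G=S_4$.

The blocks are the three pairs of opposite edges and the four \emph{stars}, each made of the three edges at a vertex. Then $X_T=Z\sqcup W$, where $W$ is the curve of stars. The stabilisers of an edge, a pair and a star are $C_2^2$, $D_8$ and $S_3$.

\begin{theorem}\label{thm:prym}
After this twist, $\Jac_W\cong P$. The relation $\Theta$ verifies an isogeny $A=\Jac_{\tilde Z}\to\Jac_Z\times P$, and \eqref{eq:parity} holds with $p=2$.
\end{theorem}

\begin{proof}
Every edge lies in three blocks, and two different edges lie in exactly one. So all entries of $I^\top I-2$ equal $1$. Two different pairs are disjoint, and a star meets every other block in one edge. So an entry of $II^\top-2$ is $0$ if both blocks are pairs, and $1$ otherwise. Both maps are thus constant on $G$-orbits, and they are negligible because $X/G=\PP^1$. Hence $f^\vee f=2$ and $ff^\vee=2$, and $f$ is an isogeny.

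Write $f^\vee=\pi^*+\lambda$ with $\lambda:\Jac_W\to\Jac_{\tilde Z}$. The identity $ff^\vee=2$ gives $\pi_*\lambda=0$ and $\lambda^\vee\lambda=2$. Also $\dim\Jac_W=\dim\Jac_{\tilde Z}-\dim\Jac_Z=\dim P$, so $\lambda$ is an isogeny onto $P$. As $\lambda^\vee\lambda=2$, it pulls the principal polarisation of $P$ back to that of $\Jac_W$. It therefore has degree $1$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

\section{Isogenies of elliptic curves}\label{sec:elliptic}

Let $\phi:E\to E'$ be an isogeny of prime degree $p$, with generic fibre $S$. Let $M$ be the field generated by the points of $\ker\phi$, so that $\Gal(M/K)=C_m\subseteq\mathbb F_p^\times$. The extension $M(E)/K(E')$ has degree $pm$. Translations by $\ker\phi$ and the action of $\Gal(M/K)$ on constants generate a group $G=C_p\rtimes C_m$ of $pm$ automorphisms of it. So the Galois closure of $\phi$ is $X=E_M$, regarded as a curve over $K$, with $X/C_m=E$ and $X/G=E'$. The only block is $S$ itself.

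\begin{theorem}\label{thm:elliptic}
The relation $\Theta$ verifies the isogeny $A=E\to E'$, and \eqref{eq:parity} holds.
\end{theorem}

\begin{proof}
Here $f=\phi$, so $f^\vee f=p$. Let $\omega$ be a non-zero invariant differential on $E$. Then $\Omega^1(\Jac_X)=M\omega$, and translations act trivially on it. By the normal basis theorem it is isomorphic to $K[G/C_p]$, which is self-dual. Now apply Theorem \ref{thm:criterion}.
\end{proof}

\section{Genus $2$ covers of elliptic curves}\label{sec:split}

Let $\phi:Y\to E$ be a cover of prime degree $p$, where $Y$ has genus $2$ and hyperelliptic involution $\iota$. Put $E'=\ker(\phi_*:\Jac_Y\to E)$.

\begin{lemma}\label{lem:connected}
The group $E'$ is an elliptic curve.
\end{lemma}

\begin{proof}
Its identity component $N$ has dimension $1$. Over $\bar K$ and up to a translation, $\phi$ factors as $Y\to\Jac_Y/N\to E$. The first map has degree greater than $1$, since the genera differ. As $p$ is prime, the second has degree $1$. So $E'=N$.
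\end{proof}

The map $y\mapsto\phi(y)+\phi(\iota y)$ factors through $Y/\iota=\PP^1$, so it is a constant $c\in E(K)$. Let $B$ be the quotient of $E$ by $e\mapsto c-e$. The generic fibre of $Y\to B$ consists of two fibres of $\phi$, exchanged by $\iota$. We write them as the rows of an array
\[S=\begin{pmatrix}y_1&\cdots&y_p\\ \iota y_1&\cdots&\iota y_p\end{pmatrix}.\]
The group $\Gamma$ permutes the rows and commutes with $\iota$, so it acts through $G=S_p\times\langle\iota\rangle$.

The blocks are the two rows and the \emph{skew pairs} $\{y_i,\iota y_j\}$ with $i\ne j$. Then $X_T=E\sqcup W$, where $W$ is the curve of skew pairs. The stabilisers of a point, a row and a skew pair are $S_{p-1}$, $S_p$ and $S_{p-2}\times C_2$. In the last group, $C_2$ is generated by the product of $\iota$ with the transposition $(p-1,\,p)$.

\begin{theorem}\label{thm:split}
We have $W\cong E'$. The relation $\Theta$ verifies an isogeny $A=\Jac_Y\to E\times E'$, and \eqref{eq:parity} holds.
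\end{theorem}

\begin{proof}
Summing over the blocks through $y_i$ gives
\[I^\top I(y_i)=\sum_jy_j+\sum_{j\ne i}(y_i+\iota y_j)=p\,y_i+\sum_{j\ne i}(y_j+\iota y_j).\]
So $I^\top I-p$ takes the same value on $y_i$ and $\iota y_i$. It is negligible because $Y/\iota=\PP^1$, and hence $f^\vee f=p$.

A point $w=[x,\{y_i,\iota y_j\}]$ of $W$ gives an effective divisor $D_w=[x,y_i]+[x,\iota y_j]$ on $Y$. The effective canonical divisors are those of the form $y+\iota y$. Thus $D_w-K_Y\sim[x,y_i]-[x,y_j]$, and this divisor is killed by $\phi_*$. We obtain a $K$-morphism
\[\delta:W\longrightarrow E',\qquad w\longmapsto[D_w-K_Y].\]
Away from the finitely many branch points of $X\to B$, the points $[x,s]$ with $s\in S$ are distinct. There $D_w$ determines $w$ and is not canonical. By Riemann--Roch, it is then the only effective divisor in its class. So $\delta$ is injective outside a finite set.

By Lemma \ref{lem:connected}, each geometric component of $W$ therefore maps onto $E'$ with degree $1$, and injectivity leaves room for only one component. Hence $\delta$ is an isomorphism. In particular $\dim J_T=2$, so $f$ is an isogeny, and Theorem \ref{thm:criterion} applies.
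\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:parity}.

\begin{remark}
Suppose that $\phi$ is generic, that is, unramified above the fixed points of $e\mapsto c-e$. Its ramification divisor is canonical, say $r+\iota r$, and then $\phi(r)\ne\phi(\iota r)$. So the monodromy group of $\phi$ is transitive of prime degree and contains a transposition, which makes it $S_p$. In this case $X$ is the Galois closure used in \cite[\S7]{Kon}. The proof above does not rely on this fact.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BdS} A. Bartel and B. de Smit, \emph{Index formulae for integral Galois modules}, J. London Math. Soc. \textbf{88} (2013), 845--859.

\bibitem{BS} N. Bruin and E. C. Sert\"oz, \emph{Prym varieties of genus four curves}, Trans. Amer. Math. Soc. \textbf{373} (2020), 149--183.

\bibitem{Chen} I. Chen, \emph{On relations between Jacobians of certain modular curves}, J. Algebra \textbf{231} (2000), 414--448.

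\bibitem{dSE} B. de Smit and B. Edixhoven, \emph{Sur un r\'esultat d'Imin Chen}, Math. Res. Lett. \textbf{7} (2000), 147--153.

\bibitem{DD} T. Dokchitser and V. Dokchitser, \emph{Regulator constants and the parity conjecture}, Invent. Math. \textbf{178} (2009), 23--71.

\bibitem{DGKM} V. Dokchitser, H. Green, A. Konstantinou and A. Morgan, \emph{Parity of ranks of Jacobians of curves}, arXiv:2211.06357. Numbering follows the revised version; the local formula is cited in \cite{Kon} as Corollary 7.3.

\bibitem{Don} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. \textbf{136} (1992), 55--125.

\bibitem{DL} R. Donagi and R. Livn\'e, \emph{The arithmetic-geometric mean and isogenies for curves of higher genus}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{28} (1999), 323--339.

\bibitem{Gal} A. Gallese, \emph{How to split two-dimensional Jacobians: a geometric construction}, arXiv:2412.07414.

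\bibitem{KR} E. Kani and M. Rosen, \emph{Idempotent relations and factors of Jacobians}, Math. Ann. \textbf{284} (1989), 307--327.

\bibitem{Kon} A. Konstantinou, \emph{Brauer relations, isogenies and parities of ranks}, arXiv:2311.02137.

\bibitem{KM} A. Konstantinou and A. Morgan, \emph{On Galois covers of curves and arithmetic of Jacobians}, arXiv:2407.18258.

\bibitem{Mil} J. S. Milne, \emph{Jacobian varieties}, in Arithmetic Geometry, Springer, 1986, 167--212.

\bibitem{Mum} D. Mumford, \emph{Prym varieties I}, in Contributions to Analysis, Academic Press, 1974, 325--350.

\bibitem{Rec} S. Recillas, \emph{Jacobians of curves with $g^1_4$'s are the Pryms of trigonal curves}, Bol. Soc. Mat. Mexicana \textbf{19} (1974), 9--13.

\bibitem{RR} S. Recillas and R. Rodr\'iguez, \emph{Prym varieties and fourfold covers}, arXiv:math/0303155.

\end{thebibliography}

\end{document}
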